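\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sign}

\title{Relative equilibria of two bodies in hyperbolic space:\\
a short proof by squaring the generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arathoon classified the relative equilibria of the attractive two-body problem in hyperbolic $3$-space by complexifying the problem and reducing it with biquaternions. We prove the full classification in under a page, directly from Newton's law. At the centre of mass, that law says that two explicit vectors are eigenvectors of the square of the generator, with a prescribed nonzero gap between the eigenvalues. Orthogonality of eigenspaces then determines the generator. The proof uses no reduction, no classification of one-parameter subgroups and no case distinction. The same frame also gives a direct proof of Arathoon's stability theorem.
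\end{abstract}

\section{The theorem}

Equip $\R^{1,3}$ with the form $\ip xy=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$, and let
\[
H^3=\{q:\ip qq=-1,\ q_0>0\},\qquad G=SO^+(1,3).
\]
A \emph{frame} $(e_0,e_1,e_2,e_3)$ is a positively oriented orthonormal basis with $e_0\in H^3$. The group $G$ acts simply transitively on frames.

Two bodies $q_1,q_2\in H^3$, of masses $m_1,m_2>0$ and at distance $\psi>0$, have potential energy $U(\psi)=V(\cosh\psi)$. We assume that $U$ is $C^1$ and \emph{strictly attractive}:
\[
F:=U'(\psi)=f\sinh\psi>0,\qquad\text{where } f=V'(\cosh\psi).
\]
Newton's law says that the component of $m_k\ddot q_k$ tangent to $H^3$ has length $F$ and points along the geodesic towards the other body.

A \emph{relative equilibrium} is a solution of the form $q_k(t)=e^{tA}q_k$ with $A\in\mathfrak{so}(1,3)$, that is, $\ip{Ax}y=-\ip x{Ay}$. It is \emph{parabolic} if the generator $A$ is nilpotent and nonzero. Two solutions are \emph{conjugate} if an element of $G$ carries one to the other.

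The function $\chi\mapsto m_1\sinh2\chi-m_2\sinh2(\psi-\chi)$ is strictly increasing, negative at $0$ and positive at $\psi$. Hence $\psi$ determines unique numbers $\chi_1,\chi_2,\zeta$, all positive, with
\begin{equation}\label{centre}
\chi_1+\chi_2=\psi,\qquad m_1\sinh2\chi_1=m_2\sinh2\chi_2=\zeta .
\end{equation}

\begin{theorem}[Arathoon {\cite[Theorem 3.2]{A}}]\label{main}
Let $q_1,q_2\in H^3$ be at distance $\psi>0$ and let $A\in\mathfrak{so}(1,3)$. Then $(e^{tA}q_1,e^{tA}q_2)$ is a solution if and only if there are a frame and real numbers $u,v$ such that
\begin{gather}
q_1=\cosh\chi_1\,e_0+\sinh\chi_1\,e_1,\qquad
q_2=\cosh\chi_2\,e_0-\sinh\chi_2\,e_1,\label{pos}\\
Ae_0=ue_2,\quad Ae_2=ue_0,\quad Ae_1=ve_3,\quad Ae_3=-ve_1,
\qquad u^2+v^2=2F/\zeta.\label{gen}
\end{gather}
Put $\eta=(u+iv)/2$, so that $|\eta|^2=f\sinh\psi/(2\zeta)$. The separation $\psi$ and the phase $\theta=\arg\eta \bmod\pi$ give a bijection from the conjugacy classes of relative equilibria onto $(0,\infty)\times[0,\pi)$. No relative equilibrium is parabolic.
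\end{theorem}

Thus the bodies translate at rate $u$ along an axis and rotate at rate $v$ about it. The motion is elliptic if $u=0$, hyperbolic if $v=0$, and loxodromic otherwise.

To recover the notation of \cite{A}, identify $\R^{1,3}$ with the Hermitian $2\times2$ matrices $Q$, where $\ip QQ=-\det Q$, by
\[
e_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
e_1=j=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
e_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
e_3=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Then \eqref{pos} reads $q_1=e^{\chi_1j}$, $q_2=e^{-\chi_2j}$. The map $A$ in \eqref{gen} is $Q\mapsto SQ+QS^\dagger$, where $S=\operatorname{diag}(\eta,-\eta)$ is the biquaternion written $-i\eta I$ in \cite{A}.

\subsection*{Previous work}

In the hyperbolic plane with the gravitational potential $-m_1m_2\coth\psi$, the elliptic and hyperbolic families for general masses were found by Diacu, P\'erez-Chavela and Reyes Victoria \cite{DPR}. Garc\'ia-Naranjo, Marrero, P\'erez-Chavela and Rodr\'iguez-Olmos \cite{GMPR} completed the planar classification and determined stability, using the centre of mass defined by \eqref{centre}. Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM} extended the planar classification to general attractive potentials. In $H^3$ we know of two approaches.

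\begin{enumerate}
\item Arathoon \cite{A} complexifies the system and reduces it by one factor of $SL_2\mathbb C\times SL_2\mathbb C$. He solves the reduced Lie--Poisson equations separately for semisimple and nilpotent generators, and then reconstructs the real solutions.

\item For the gravitational potential one can specialise the $N$-body theory of Diacu \cite{D} and Diacu, Stoica and Zhu \cite{DSZ}, summarised in \cite[\S2]{Z}. It starts from the normal forms of one-parameter subgroups of $G$ and excludes the parabolic one by a separate argument. The remaining relative equilibria come in one-parameter families attached to the critical points of an augmented potential. These critical configurations must then be located relative to the axis.
\end{enumerate}

\subsection*{What is new}

The statement of Theorem \ref{main} is Arathoon's, and our contribution is the proof. Both approaches above first put the generator in normal form and then look for the configuration. We fix the configuration, leave $A$ arbitrary, and use the fact that Newton's law is \emph{linear in $A^2$}. After two scalar linear equations, orthogonality of eigenspaces does the rest. The normal form of $A$, the position of its axis and the absence of parabolic motions all come out of this one argument, which quotes no earlier result.

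The centre \eqref{centre} is taken from \cite{GMPR}. Working with the square of the angular velocity is familiar from the Euclidean $N$-body problem and the rigid body in higher dimensions \cite{AC,I}. Principal axes of inertia are used in a related way on $S^2$ in \cite{FP,A2}.

Section \ref{proof} contains the whole proof of Theorem \ref{main}. Section \ref{stab} is a supplement that reproves the stability theorem of \cite{A}.

\section{Proof of Theorem \ref{main}}\label{proof}

The plane $\Pi=\operatorname{span}(q_1,q_2)$ meets $H^3$ in the geodesic through the bodies. Parametrise this geodesic by arc length as
\[
\gamma(s)=\cosh s\,e_0+\sinh s\,e_1,\qquad q_1=\gamma(\chi_1),\quad q_2=\gamma(-\chi_2).
\]
This defines the unique orthonormal pair $e_0,e_1$ satisfying \eqref{pos}.

\medskip\noindent\textbf{Step 1: Newton's law.}
The maps $e^{tA}$ are isometries, so Newton's law holds for all $t$ if and only if it holds at $t=0$, where $\ddot q_k=A^2q_k$. The tangent space at $\gamma(s)$ is $\R\gamma'(s)\oplus\Pi^\perp$, and the two forces are $-F\gamma'(\chi_1)$ and $F\gamma'(-\chi_2)$.

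The $\Pi^\perp$-components of the law say that $A^2\Pi\subset\Pi$. Since $A^2$ is self-adjoint, this means that
\[
A^2e_0=\alpha e_0+ce_1,\qquad A^2e_1=-ce_0+\beta e_1
\]
for some real $\alpha,\beta,c$. Then $\ip{A^2\gamma(s)}{\gamma'(s)}=c\cosh2s-\frac12(\alpha-\beta)\sinh2s$. By \eqref{centre}, the two remaining components of the law are
\[
c\,m_1\cosh2\chi_1-\tfrac12(\alpha-\beta)\zeta=-F,\qquad
c\,m_2\cosh2\chi_2+\tfrac12(\alpha-\beta)\zeta=F.
\]
Adding them gives $c=0$. So the motion is a solution if and only if, for some $\alpha,\beta$,
\begin{equation}\label{key}
A^2e_0=\alpha e_0,\qquad A^2e_1=\beta e_1,\qquad \alpha-\beta=2F/\zeta .
\end{equation}

\noindent\textbf{Step 2: the generator.}
Clearly \eqref{gen} implies \eqref{key}, with $\alpha=u^2$ and $\beta=-v^2$.

Conversely, assume \eqref{key}. Since $A$ commutes with $A^2$,
\[
e_0,\,Ae_0\in\ker(A^2-\alpha),\qquad e_1,\,Ae_1\in\ker(A^2-\beta).
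\]
These two eigenspaces are orthogonal, because $A^2$ is self-adjoint and $\alpha\ne\beta$. Also $\ip{Ax}x=0$ for every $x$. Hence $Ae_0$ and $Ae_1$ are orthogonal vectors in the Euclidean plane $\Pi^\perp$. We can therefore complete $e_0,e_1$ to a frame in which $Ae_0=ue_2$ and $Ae_1=ve_3$, with $u,v\in\R$.

Skew-symmetry now gives $Ae_2=ue_0+re_3$ and $Ae_3=-ve_1-re_2$ for some $r$. Thus
\[
A^2e_0=u^2e_0+ur\,e_3,\qquad A^2e_1=-v^2e_1-vr\,e_2 .
\]
Comparison with \eqref{key} gives $u^2+v^2=2F/\zeta>0$ and $ur=vr=0$. So $r=0$, which proves \eqref{gen}. Moreover, $A$ is not nilpotent, because $A^2$ has two distinct eigenvalues.

\medskip\noindent\textbf{Step 3: conjugacy.}
The initial positions of a relative equilibrium determine $\psi,e_0,e_1$. Its initial velocities $Aq_1,Aq_2$ determine $Ae_0=ue_2$ and $Ae_1=ve_3$. Since $(u,v)\neq(0,0)$, one of $e_2,e_3$ is determined up to sign, and the orientation then fixes the other. So the only freedom is to change the signs of $e_2,e_3,u,v$ simultaneously, and $(\psi,\pm\eta)$ is an invariant of the conjugacy class.

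This invariant is complete because $G$ is transitive on frames. By Steps 1 and 2, the values that occur are exactly those with $\psi>0$ and $|\eta|^2=F/(2\zeta)$. They are parametrised by $(\psi,\theta)\in(0,\infty)\times[0,\pi)$. \qed

\begin{remark}[Other forces]
Step 1 does not use the sign of $F$. Write $Ae_0=\kappa e_1+a$ and $Ae_1=\kappa e_0+b$ with $a,b\in\Pi^\perp$. Then \eqref{key} gives
\[
2F/\zeta=\alpha-\beta=\ip{Ae_0}{Ae_0}+\ip{Ae_1}{Ae_1}=|a|^2+|b|^2 .
\]
So there is no relative equilibrium at a separation where $F<0$. Where $F=0$ we get $a=b=0$, so the bodies rest or slide together along their common geodesic.
\end{remark}

\begin{remark}[Higher dimensions]
Step 1 holds verbatim in $H^n$. By \eqref{key}, the span of $e_0,e_1,Ae_0,Ae_1$ is $A$-invariant. So for $n\geq3$ every relative equilibrium in $H^n$ lies in a totally geodesic $H^3$, and is one of those in Theorem \ref{main}.
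\end{remark}

\section{Supplement: stability}\label{stab}

In \cite[\S4]{A}, stability for the gravitational potential is obtained from invariant theory, a previously computed characteristic polynomial, and continuation from the planar results of \cite{BGMM}. In the frame above the Hessian is diagonal and can be read off directly. Explicit reductions of the problem on $H^3$ go back to Shchepetilov \cite{S}.

We use one standard result, Marsden--Weinstein reduction \cite{MW,M}. Suppose $G$ acts freely and properly on a symplectic manifold, with equivariant momentum map $J$, and let $\mathcal O$ be a coadjoint orbit. Then the \emph{reduced space} $J^{-1}(\mathcal O)/G$ is symplectic, and the flow of an invariant Hamiltonian descends to the Hamiltonian flow of the induced function.

Let $U$ now be smooth. With primes denoting $d/d\psi$ on functions of $\psi$, put
\begin{gather*}
M=m_1+m_2,\qquad \tau=\cosh2\psi,\qquad D=\sqrt{m_1^2+m_2^2+2m_1m_2\tau}>M,\\
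\Lambda=\frac{F'}F-\frac{\zeta'}\zeta+2\coth\psi\Bigl(1-\frac MD\cos2\theta\Bigr),
\qquad
h(\psi)=\frac{(m_1+m_2\tau)(m_2+m_1\tau)}{MD(1+\tau)} .
\end{gather*}

\begin{theorem}\label{stability}
At the relative equilibrium $(\psi,\theta)$, the Hessian of the energy on the four-dimensional reduced space has signature $(+,+,+,\sgn\Lambda)$. The relative equilibrium is Lyapunov stable modulo $G$ if $\Lambda>0$, and linearly unstable if $\Lambda<0$.

For $U=-m_1m_2\coth\psi$ we have $\sgn\Lambda=-\sgn(\cos2\theta+h(\psi))$, and $h$ increases strictly from $\frac12$ to $\infty$. In particular, the relative equilibrium is then unstable if $\cos2\theta\ge-\frac12$ or if $\psi>\psi_{\rm crit}:=h^{-1}(1)$.
\end{theorem}

The functions $Z$ and $\Gamma$ of \cite{A} are $Z=e^\psi D$ and $\Gamma=MZ(\cos2\theta+h)$. So the gravitational case is \cite[Theorem 4.4]{A}, together with the degeneracy criterion $\Gamma=0$.

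\begin{proof}
\emph{Moments of inertia.} Put $s_1=\chi_1$ and $s_2=-\chi_2$, so that $\sum m_k\sinh2s_k=0$. Let
\[
I_0=\sum m_k\cosh^2s_k,\qquad I_1=\sum m_k\sinh^2s_k .
\]
Then $I_0-I_1=M$ and $I_0+I_1=\sum m_ke^{2s_k}=\sum m_ke^{-2s_k}$. Multiplying the last two sums gives $I_0+I_1=D$. By \eqref{centre}, $D\zeta=\zeta\sum m_k\cosh2\chi_k=m_1m_2\sinh2\psi$, and so $D'=2\zeta$. Hence
\begin{equation}\label{inertia}
I_0=\tfrac12(D+M),\quad I_1=\tfrac12(D-M),\quad I_0'=I_1'=\zeta,\quad I_0I_1=m_1m_2\sinh^2\psi .
\end{equation}

\emph{Coordinates.} Arbitrary velocities can be written uniquely as
\[
\dot q_k=w_k\gamma'(s_k)+\cosh s_k\,\frac X{I_0}+\sinh s_k\,\frac Y{I_1},
\qquad w_k\in\R,\quad X,Y\in\Pi^\perp .
\]
Put $m=m_1m_2/M$, $p=m(w_1-w_2)$ and $P=m_1w_1+m_2w_2$. Since $\sum m_k\sinh2s_k=0$, the energy and the momentum have no cross terms:
\begin{align}
H&=\frac{p^2}{2m}+\frac{P^2}{2M}+\frac{|X|^2}{2I_0}+\frac{|Y|^2}{2I_1}+U(\psi),\label{H}\\
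J&=\sum m_k\,q_k\wedge\dot q_k=P\,e_0\wedge e_1+e_0\wedge X+e_1\wedge Y.\notag
\end{align}
The two invariants $\ip JJ$ and $J\wedge J$ combine into the conserved complex Casimir
\[
C=P^2+|X|^2-|Y|^2+2i\det(X,Y).
\]
Each nonzero value of $C$ defines a single coadjoint orbit. (In $\mathfrak{so}(1,3)\cong\mathfrak{sl}_2\mathbb C$, this says that traceless matrices with the same nonzero determinant are conjugate.)

A state modulo $G$ consists of $(\psi,p,P)$ and the pair $(X,Y)$ up to a common rotation of $\Pi^\perp$. We work on the open set $(X,Y)\ne0$, where the action is free and proper. Put $\sigma=2\ip XY$. The Hopf map
\[
(X,Y)\mapsto\bigl(|X|^2-|Y|^2,\ 2\det(X,Y),\ \sigma\bigr)
\]
identifies $(\R^4\setminus0)/SO(2)$ with $\R^3\setminus0$, and the image vector has length $|X|^2+|Y|^2$. Hence $(\psi,p,P,\sigma,C)$ are coordinates on the quotient by $G$. Fixing $C\ne0$ gives a reduced space with coordinates $(\psi,p,P,\sigma)$, on which
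\begin{equation}\label{Hred}
H=\frac{p^2}{2m}+\frac{P^2}{2M}
+\frac{D\sqrt{|C-P^2|^2+\sigma^2}-M(\re C-P^2)}{D^2-M^2}+U(\psi).
\end{equation}

\emph{The Hessian.} At a relative equilibrium, Theorem \ref{main} gives $w_k=0$, $X=I_0ue_2$ and $Y=I_1ve_3$. So $p=P=\sigma=0$ and $C=(I_0u+iI_1v)^2\neq0$. The function \eqref{Hred} is even in each of $p,P,\sigma$, so its Hessian there is diagonal. Three entries are positive:
\begin{gather*}
H_{pp}=\frac1m,\qquad H_{\sigma\sigma}=\frac{D}{|C|(D^2-M^2)},\\
H_{PP}=\frac1M+\frac{2(M-D\re C/|C|)}{D^2-M^2}\ge\frac1M-\frac2{D+M}>0 .
\end{gather*}
If only $\psi$ varies, then $|X|$ and $|Y|$ stay fixed. So \eqref{H} and \eqref{inertia} give
\[
H_\psi=F-\frac\zeta2\Bigl(\frac{|X|^2}{I_0^2}+\frac{|Y|^2}{I_1^2}\Bigr),
\]
which vanishes at the relative equilibrium. Differentiate again, and use $u^2+v^2=2F/\zeta$ and $u^2-v^2=(2F/\zeta)\cos2\theta$:
\begin{align*}
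H_{\psi\psi}&=F'-\frac{\zeta'}2(u^2+v^2)+\zeta^2\Bigl(\frac{u^2}{I_0}+\frac{v^2}{I_1}\Bigr)\\
&=F'-F\frac{\zeta'}\zeta+F\,\frac{\zeta(D-M\cos2\theta)}{m_1m_2\sinh^2\psi}=F\Lambda .
\end{align*}
This proves the claim about the signature.

\emph{Stability.} Let $H_*,C_*$ be the values of $H,C$ at the relative equilibrium. If $\Lambda>0$, then $H$ has a strict local minimum there on the set $C=C_*$. So the conserved quantity $(H-H_*)^2+|C-C_*|^2$ has an isolated zero there in the quotient by $G$, and is a Lyapunov function.

If $\Lambda<0$, the linearised vector field on the reduced space is $L=\Omega^{-1}\operatorname{Hess}H$, with $\Omega$ an invertible real skew matrix. Since $\det\Omega>0$, we have $\det L<0$. The monic quartic $\det(\lambda-L)$ is negative at $\lambda=0$, so $L$ has a positive eigenvalue.

\emph{Gravity.} Here $F=m_1m_2/\sinh^2\psi$, so $F'/F=-2\coth\psi$. From $\zeta=m_1m_2\sinh2\psi/D$ and $\sinh2\psi\coth\psi=1+\tau$ we get
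\[
\frac{\zeta'}\zeta=\frac{2\tau}{\sinh2\psi}-\frac{2m_1m_2\sinh2\psi}{D^2}
=\frac{2(m_1+m_2\tau)(m_2+m_1\tau)}{D^2\sinh2\psi}
=\frac{2M\coth\psi}{D}\,h .
\]
Therefore $\Lambda=-(2M/D)\coth\psi\,(\cos2\theta+h)$.

Clearly $h\to\frac12$ as $\tau\to1$, and $h\to\infty$ as $\tau\to\infty$. By symmetry we may assume $m_2\ge m_1$. Then
\[
\frac{d\log h}{d\tau}
=\Bigl(\frac{m_2}{m_1+m_2\tau}-\frac1{1+\tau}\Bigr)
+m_1m_2\Bigl(\frac1{m_2^2+m_1m_2\tau}-\frac1{D^2}\Bigr)>0,
\]
because the first bracket is nonnegative and the second is positive.
\end{proof}

\end{document}
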